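\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{url,hyperref}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Qc}{\mathsf{Q}}
\newcommand{\Pc}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Adaptive Sensing of Structured Sparse Signals:\\ Arbitrary Classes and Exact Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the support of a signal from adaptively chosen coordinate-wise measurements in Gaussian noise, under a constraint on the expected total precision. T\'anczos and Castro obtained scaling laws for several structured classes of supports and left the case of an arbitrary class open. We show that for every class the optimal budget is within a factor $O(\log n)$, in each direction, of the number of noiseless queries needed to identify the support. For sparse classes of sets of equal size, a one-sided noiseless model locates it within a single such factor. We then find the exact threshold, leading constant included, for unions of intervals, unions of stars, submatrices and general connected patterns. When the number $k$ of patterns is known, the logarithm of the support size in the earlier scaling laws is replaced by the harmonic number $H_k$, and for stars and submatrices a second term appears.
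\end{abstract}

\section{Introduction}

Suppose that a vector in $\mathbb{R}^n$ has a few non-zero entries arranged in some pattern, and that we may measure one entry at a time, deciding as we go where to look and how precisely. How weak can the signal be if its support is still to be recovered? T\'anczos and Castro \cite{TC} studied this question for intervals, stars and submatrices. Their method takes an algorithm for noiseless queries and answers each query by a sequential test. They proved it nearly optimal for those classes, and they left open both the limits of recovery and the quality of the method for an arbitrary class.

We first settle these two questions up to logarithmic factors. Their method, applied to a bounded-error noiseless algorithm and followed by a verification step, is nearly optimal for every class. The difficult part is the converse. A noisy procedure can spread a tiny precision over a huge number of entries, so it cannot be imitated by querying the entries it measures. Second, we determine the exact thresholds for the classes of \cite{TC}.

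The sensing model comes from \cite{HCN,Castro}, and the unstructured case is treated in \cite{Castro,MN}. For stars and submatrices the bounds in the arXiv version of \cite{TC} differ by a logarithm; the later paper \cite{CT} reports matching orders. These lower bounds on the Hamming risk require a class in which one pattern may be absent. Sequential design \cite{Wald,Chernoff,CZ,TF} gives sharp constants when $n$ is fixed and the error tends to zero, whereas here $n$ grows. For general combinatorial families, the bounds of \cite{CGLQW} match up to the logarithm of the size of the family, which can be polynomial in $n$. Our search rule descends from the follow-the-leader search for a single drifting Brownian motion \cite{PR,KY}. One-sided queries like our probes, with a similar rule, are studied in \cite{MMS}.

Our general converse is closest to work in query complexity. With a fixed noise level \cite{FRPU,GLX}, exact queries are trivially at least as strong as noisy ones. Ben-David and Blais \cite{BB} showed that this fails when the precision is variable, and tied the size of the gap to the composition of Boolean functions. Pednekar and Podder \cite{PP} recently proved that randomized query complexity composes up to logarithmic factors, so we claim no novelty for a polylogarithmic comparison when the output is one bit. Our proof does not use their theorem. It concerns the whole support, loses one factor $\log n$, and holds for one-sided probes, which are weaker than exact queries.

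Section~\ref{sec:setting} gives the model and the results, and Section~\ref{sec:procedure} the general procedure. Upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:final} lists what remains open. The proofs of two lemmas are in the Appendix.

\section{Problem Setting}\label{sec:setting}

Let $n\ge2$ and let $\C$ be a class of subsets of $[n]=\{1,\ldots,n\}$. The signal has entries $x_i=\mu\mathbf 1\{i\in S\}$, where $\mu>0$ is known and $S\in\C$ is not. A procedure observes
\[
Y_t=x_{I_t}+\Gamma_t^{-1/2}Z_t\ ,\qquad t=1,2,\ldots,
\]
where the $Z_t$ are independent standard normal variables. The index $I_t$, the precision $\Gamma_t$ and the decision to stop may depend on the past and on auxiliary randomness.

We call $\mu^2\Gamma_t/2$ the \emph{cost} of the measurement, and write $b_S(I)$ for the expected cost spent on $I\subseteq[n]$ when the support is $S$. The chain rule for the Kullback--Leibler divergence gives
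\begin{equation}\label{eq:kl}
D(\P_S\|\P_{S'})=b_S(S\triangle S')\ .
\end{equation}

\subsection{Inference Goals and Main Results}

For $0<\eps\le1/10$ let
\[
B(\C,\eps)=\inf\Big\{\max_{S\in\C}b_S([n]):\ \max_{S\in\C}\E_S|\hat S\triangle S|\le\eps\Big\}\ ,
\]
the infimum being over all procedures and estimators. By scaling, $B$ does not depend on $\mu$. With an expected precision budget $m$, as in \cite{TC}, risk $\eps$ is attainable when $\mu>\sqrt{2B/m}$ and unattainable when $\mu<\sqrt{2B/m}$. Note that $\P_S(\hat S\ne S)\le\E_S|\hat S\triangle S|$.

Let $\Qc(\C)$ be the least number of exact queries ``is $i\in S$?'' with which a randomized algorithm identifies every $S\in\C$ with probability at least $3/4$. Define $\Pc(\C)$ in the same way for one-sided queries, which never answer yes when $i\notin S$ and answer yes with probability $1/2$ when $i\in S$. Clearly $\Qc\le\Pc$, $\Qc\le n$ and $\Pc=O(n\log n)$.

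\begin{theorem}[arbitrary classes]\label{thm:general}
There is a universal constant $C$ such that, for every class with $|\C|\ge2$,
\[
\frac{\Qc(\C)}{C\log n}\ \le\ \frac{\Pc(\C)}{C\log n}\ \le\ B(\C,\eps)\ \le\ C\,\Qc(\C)\log\frac n\eps\ .
\]
If all members of $\C$ have $s$ elements, then also $B(\C,\eps)\le C\big(\Pc(\C)+s\log(n/\eps)\big)$.
\end{theorem}

The structured classes are built from a class $\D$ of \emph{patterns} with $s$ elements each. Let $\D_k$ consist of the unions of exactly $k$ disjoint patterns, and $\D_{\le k}$ of the unions of at most $k$. As in \cite{TC}, the patterns are:
\begin{itemize}
\item \textbf{singletons}, so that $s=1$ and $\D_k$ is the class of all $k$-sets;
\item \textbf{$s$-intervals}: runs of $s$ consecutive indices;
\item \textbf{$s$-stars}: $s$ edges at a common vertex of the complete graph on $p$ vertices, with $n=\binom p2$ (disjoint stars may share vertices);
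\item \textbf{$s$-submatrices}: products of $s_1$ rows and $s_2$ columns of a $q\times q$ matrix, with $s_1s_2=s$ and $n=q^2$ (here $k=1$).
\end{itemize}
Put $H_k=1+\frac12+\cdots+\frac1k$. In asymptotic statements $n\to\infty$ and $\eps\to0$ with $\log(1/\eps)=O(\log n)$, while $k$ and $s$ may be bounded or not.

\begin{theorem}[exact thresholds]\label{thm:exact}
In the ranges shown in Table~\ref{table}, $B(\D_k,\eps)$ and $B(\D_{\le k},\eps)$ equal the corresponding entries times $1+o(1)$. The entry for exactly one submatrix also holds for any non-empty set of allowed shapes $s_1\times s_2$ whose sides are all $o(\sqrt n)$.
\end{theorem}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
patterns & range & exactly $k$ & at most $k$\\ \hline
singletons & $k=o(n)$ & $nH_k$ & $n\log\frac k\eps$\\
$s$-intervals & $ks\log^2n=o(n)$ & $\frac nsH_k$ & $\frac ns\log\frac{ks}\eps$\\
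$s$-stars & $ks=o(\sqrt n)$ & $\frac nsH_k+k\sqrt{2n}\,\log s$ & $\frac ns\log\frac{ks}\eps$\\
$s$-submatrices ($k=1$) & $s=o(\sqrt n)$ & $\frac ns+\sqrt n\,\log s$ & $\frac ns\log\frac s\eps$
\end{tabular}
\caption{The critical value of $m\mu^2/2$.}\label{table}
\end{table}

These ranges contain the whole range $ks=o(\sqrt n)$ of the table in \cite{TC}. The last column gives the exact constant in the scaling laws found there, and it also holds when the number of patterns is $k$ or $k-1$. The column before it shows that those laws change when $k$ is known. For a single interval, for example, the critical magnitude is $\sqrt{2n/(sm)}$ with no logarithm, and any fixed factor above it already gives risk $n^{-A}$ for every fixed $A$. The class of all $\lfloor\sqrt n\rfloor$-sets shows that the first upper bound of Theorem~\ref{thm:general} can be attained up to a constant.

The factor $n/s$ has a general meaning. Write $w(D)=\sum_{i\in D}w_i$ and let
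\[
\tau^*(\D)=\min\{w([n]):\ w\ge0,\ w(D)\ge1\text{ for all }D\in\D\}
\]
be the fractional transversal number of $\D$.

\begin{theorem}[connected patterns]\label{thm:connected}
Suppose that every pattern is connected in some graph on $[n]$ of maximum degree $\Delta\ge1$, and that $ks\Delta\log n=o(\tau^*(\D))$. Then
\[
B(\D_k,\eps)\sim\tau^*(\D)H_k\ ,\qquad B(\D_{\le k},\eps)\sim\tau^*(\D)\log\frac{ks}\eps\ .
\]
\end{theorem}

This covers, for instance, any family of lattice clusters, or the copies of a given connected graph inside a complete graph, under the stated sparsity condition.

\section{A General Probing Procedure}\label{sec:procedure}

\subsection{Noiseless strategies}

A \emph{probe of depth $h$} at coordinate $i$ \emph{fires} with probability $1-e^{-h}$ if $i\in S$ and never fires otherwise, independently of the past. The queries defining $\Pc$ are probes of depth $\log2$. A \emph{strategy} makes a bounded number of adaptively chosen probes, and then returns an estimate or abstains.

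\subsection{From probes to Gaussian measurements}

As in \cite{TC}, each probe is replaced by a sequential likelihood ratio test. The difference is that we allow the test to miss with probability close to one.

\begin{lemma}\label{lem:probe}
For all $h,L>0$ there is a test on a single coordinate $i$ with the following properties. If $i\in S$, it fires with probability $1-e^{-h}$ and has expected cost at most $(1-e^{-h})L$. If $i\notin S$, it fires with probability $(1-e^{-h})e^{-L}$ and has expected cost at most $h$.
\end{lemma}
\begin{proof}
Let $d$ denote the binary Kullback--Leibler divergence and let $\alpha+\beta<1$. Consider Wald's test with boundaries $\log\frac\beta{1-\alpha}$ and $\log\frac{1-\beta}\alpha$, run with measurements of precision $\Gamma$. As $\Gamma\to0$, its error probabilities tend to $\alpha$ and $\beta$, and its expected cost tends to $d(\alpha,1-\beta)$ if $i\notin S$ and to $d(1-\beta,\alpha)$ if $i\in S$ \cite[Proposition~1]{TC}.

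For $\beta=e^{-h}$ and $\alpha=(1-\beta)e^{-L}$, these limits are strictly smaller than $h$ and $(1-\beta)L$. By continuity, some test with slightly smaller error probabilities obeys both cost bounds. Randomizing its outcome raises the error probabilities to exactly $\alpha$ and $\beta$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that, whatever the outcomes, a strategy has total depth at most $W$ and at most $R$ firings. Suppose also that for each $S\in\C$ its expected total depth is at most $V$, it abstains with probability at most $\eta\le1/2$, and its expected Hamming loss, counted as zero on abstention, is at most $\eps/4$. Then
\[
B(\C,\eps)\le\frac{V+RL+1}{1-\eta-\eps}\ ,\qquad\text{where } L=\log\frac{8(n+W)^2}\eps\ .
\]
\end{proposition}
\begin{proof}
Run the strategy with the tests of Lemma~\ref{lem:probe}. This run can be coupled with a noiseless one until a test fires outside $S$, which has probability at most $\rho=We^{-L}$. Both $\rho W$ and $\rho n$ are at most $\eps/8$.

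The expected cost is at most the expected depth plus $L$ times the expected number of firings, hence at most $V+\rho W+RL$. The expected loss is at most $3\eps/8$, and the run abstains with probability at most $\eta+\rho$. Repeat it independently until it returns an estimate. This multiplies the bounds on cost and loss by at most $1/(1-\eta-\rho)$.
\end{proof}

\section{Performance Upper Bounds}\label{sec:upper}

\subsection{Arbitrary classes}

\begin{proposition}
The two upper bounds of Theorem~\ref{thm:general} hold.
\end{proposition}
\begin{proof}
We guess and then verify, in the tradition of \cite{Chernoff}. Take an optimal noiseless algorithm with outputs in $\C$, and answer its queries by Lemma~\ref{lem:probe} with $h=L=\log(16\Qc)$. At expected cost at most $\Qc\log(16\Qc)$ this gives a candidate $T$ that equals $S$ with probability at least $11/16$.

Let $w_i$ be the probability that the noiseless algorithm queries $i$ when the support is $T$, so that $w([n])\le\Qc$. Its runs on $T$ and on another $S\in\C$ coincide until it queries an element of $S\triangle T$. Hence $w(S\triangle T)\ge1/2$.

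Put $\ell=\log(2n/\eps)$. Test each $i$ with $w_i>0$ for disagreement with $T$, using $h=2\ell w_i$ and $L=\log(32\Qc\ell)$. For $i\in T$ this means applying the test to the observations $\mu-Y_t$. Reject $T$ at the first firing. The expected cost is at most $2\Qc\ell+L$. A correct candidate is rejected with probability at most $1/16$, and a wrong one is accepted with probability at most $e^{-\ell}$. Repeat everything until a candidate is accepted. The expected number of rounds is at most $2$ and the error probability is at most $\eps/n$, which proves the first bound.

Now let all sets have $s$ elements. Run a strategy attaining $\Pc$, replacing probes of a coordinate that has already fired by coin tosses. Probe each element of its output $T\in\C$ that has not fired at depth $\log(4s)$, and abstain unless all elements of $T$ have fired. Abstain also if more than $s$ coordinates fire. This strategy never errs and abstains with probability at most $1/2$. Apply Proposition~\ref{prop:transfer} with $V=W=\Pc+s\log(4s)$ and $R=s+1$.
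\end{proof}

\subsection{Unions of patterns}

Fix $w\in[0,1]^n$ with $w(D)\ge1$ for all $D\in\D$, and let $\tau=w([n])$. Fix also $\eta\in(0,1/8)$ and $x,K,R>0$. The strategy maintains a set $F$, initially empty, of coordinates believed to lie in $S$.

A \emph{sweep} goes through the coordinates and probes each $i\notin F$ with $w_i>0$ at depth $\eta w_i$. When such a probe fires, $i$ joins $F$ and is passed as a \emph{seed} to a \emph{refinement routine}, which may probe further and enlarge $F$. The sweep then resumes. The strategy halts after $k$ calls of the routine, or when $|F|\ge ks$, or after $\lceil x/\eta\rceil$ sweeps. It is cut off if the calls are about to exceed total depth $K$, or if more than $R$ probes have fired in all.

Fix a decomposition of $S$ into disjoint patterns $D_j$. A run is \emph{good} if it is not cut off and, after every call,
\begin{itemize}
\item $F\subseteq S$, and $F$ contains the pattern of the seed;
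\item every pattern $D_j\not\subseteq F$ satisfies $w(D_j\setminus F)\ge1-\eta$.
\end{itemize}

\begin{proposition}\label{prop:sweep}
Suppose that for every $S$ in the class the run is good with probability at least $1-\zeta$. Let $\eta$ be fixed and $K=n^{O(1)}$. Then the following hold as $n\to\infty$, with universal constants in the terms that depend only on $\eta$.
\begin{enumerate}
\item[(i)] If $\zeta\le\eta$ and $\P_S(F\not\subseteq S)\le\eps/4n$, then
\[
B(\D_k,\eps)\le\big(1+O(\eta\log\tfrac1\eta)+o(1)\big)(\tau H_k+K)+O(R\log n)\ .
\]
\item[(ii)] If $\zeta\le\eps/8n$, then
\[
B(\D_{\le k},\eps)\le\big(1+O(\eta)+o(1)\big)\big(\tau\log\tfrac{ks}\eps+K\big)+O(R\log n)\ .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Give the patterns independent standard exponential variables $E_j$. We may generate the outcomes so that the first sweep probe to fire in $D_j$ is the one that takes the total sweep depth on $D_j$ past $E_j$.

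In a good run, every sweep after which $D_j\not\subseteq F$ has put depth at least $\eta(1-\eta)$ on $D_j$ without firing there. Every call completes a new pattern, so halting early means $F=S$. Thus $D_j$ is missed only if $E_j\ge(1-\eta)x$. If there are $k$ patterns, the number of sweeps is at most $1+\max_jE_j/(\eta(1-\eta))$.

For (i), take $x=2\log(k/\eta)$ and return $F$ if $|F|=ks$, abstaining otherwise. Abstention has probability at most $2\eta$, and the expected loss is at most $n\P_S(F\not\subseteq S)\le\eps/4$. Since $\E\max_jE_j=H_k$, the expected depth is at most
\[
\tau\Big(\frac{H_k}{1-\eta}+\eta+\zeta(x+\eta)\Big)+K=\big(1+O(\eta\log\tfrac1\eta)\big)\tau H_k+K\ .
\]

For (ii), take $x=(1-\eta)^{-1}\log(8ks/\eps)$ and always return $F$. The expected loss is at most $kse^{-(1-\eta)x}+n\zeta\le\eps/4$. In both cases apply Proposition~\ref{prop:transfer} with $W=\tau(x+\eta)+K$, for which $L=O(\log n)$.
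\end{proof}

It remains to give a routine for each class. The upper bounds of Theorems~\ref{thm:exact} and~\ref{thm:connected} then follow by letting $n\to\infty$ and afterwards $\eta\to0$. We use repeatedly that
\begin{equation}\label{eq:elem}
1\le u=o(v)\quad\text{implies}\quad u\log v=o\big(v\log(u+1)\big)\ ,
\end{equation}
as is seen by separating the cases $u\le\sqrt v$ and $u>\sqrt v$. An \emph{exact query} is a probe of depth $\log(8n^2/\eps)$, not repeated at the same coordinate. All exact queries are answered correctly with probability at least $1-\eps/8n$.

\subsubsection{Singletons and connected patterns}

For singletons take $w\equiv1$. No refinement is needed, so $K=0$ and $R=k$, and $R\log n=o(nH_k)$ by \eqref{eq:elem}.

For Theorem~\ref{thm:connected}, take $w$ attaining $\tau^*(\D)$. The routine finds the connected component of the seed in $S$ by breadth-first search with exact queries. Each pattern is then contained in $F$ or disjoint from it. We have $\zeta=\eps/8n$, $K=O(ks\Delta\log n)$ and $R=ks$, so $K+R\log n=o(\tau^*)$.

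\subsubsection{Unions of $s$-intervals}

Let $w$ be the indicator of the multiples of $s$. Every interval contains exactly one of them, and $\tau\le n/s$. By exact queries, the routine finds the maximal run of consecutive multiples in $S$ that contains the seed.

It then treats the multiples $g$ of this run from left to right. Let $e$ be the right endpoint of the previous interval of the run, or $e=g-s$ for the first one. The set $S\cap(e,g]$ is a final segment of $(e,g]$ and begins at the left endpoint of the interval containing $g$. Binary search finds this endpoint, and the interval is added to $F$.

In all there are $O(k\log n)$ exact queries. So $\zeta=\eps/8n$ and $K+R\log n=O(k\log^2n)=o(n/s)$.

\subsubsection{Unions of $s$-stars}

Let $w\equiv1/s$. To \emph{scan} a vertex, probe its edges outside $F$ at depth $h_1=\log(4k^2/\zeta)$. If the vertex then has more than $k$ edges in $F$, probe its remaining edges again at depth $h_2=\log(2ks/\zeta)$. Edges that fire join $F$. The routine scans both endpoints of the seed, and then keeps scanning vertices that have at least $\eta s$ edges in $F$. No vertex is scanned twice.

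Always $F\subseteq S$, so at most $2k+2k/\eta\le4k/\eta$ vertices are scanned. A vertex that is not a center has degree at most $k$ in $S$, so only centers receive the second pass. We may therefore take $R=ks$ and
\[
K=\frac{4kp}\eta h_1+kph_2\ .
\]

Consider one star when its center is scanned. If $s\le2k$, the first pass leaves one of its edges outside $F$ with probability at most $se^{-h_1}\le\zeta/2k$. If $s>2k$, Markov's inequality shows that it leaves at least half of them outside with probability at most $2e^{-h_1}\le\zeta/2k$. Otherwise the second pass takes place, and it misses an edge with probability at most $se^{-h_2}=\zeta/2k$.

So, with probability at least $1-\zeta$, every star whose center has been scanned lies in $F$. After a call, every other star has fewer than $\eta s$ edges in $F$. The run is then good.

For $\D_k$ take $\zeta=\eta$. Since $ks=o(p)$ and $p\sim\sqrt{2n}$,
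\[
K=kp\log s+O\big(kp\log(k+1)\big)=kp\log s+o(nH_k/s)\ .
\]
By \eqref{eq:elem}, $R\log n=o(p\log(ks+1))$, which is negligible beside $nH_k/s+kp\log s$. For $\D_{\le k}$ take $\zeta=\eps/8n$. Then $K+R\log n=O(kp\log n)$, which is $o(\frac ns\log(ks+1))$ by \eqref{eq:elem}.

\subsubsection{$s$-submatrices}

Let $w\equiv1/s$. Probe the other entries in the column of the seed at depth $\log(8/\zeta)$. If $a$ entries of that column are now known to lie in $S$, probe the rest at depth $\log(8a/\zeta)$.

By Markov's inequality, $a\ge s_1/2$ with probability at least $1-\zeta/4$. In that case the second pass misses an entry with probability at most $\zeta/4$. Treat the row of the seed in the same way, and let $F$ be the product of the rows and columns found. Always $F\subseteq S$, and $F=S$ with probability at least $1-\zeta$. As $s_1s_2=s$, we may take
\[
K=q\log s+4q\log(8/\zeta)\ ,
\]
and $R$ equal to the largest allowed value of $s_1+s_2$.

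For exactly one submatrix take $\zeta=\eta$. Both $q$ and, by \eqref{eq:elem}, $R\log n$ are $o(n/s+q\log s)$. For at most one take $\zeta=\eps/8n$. When $s=o(q)$, we have $K+R\log n=O(q\log n)=o(\frac ns\log(s+1))$.

\section{Lower Bounds}\label{sec:lower}

\subsection{Arbitrary classes}

Instead of imitating a noisy procedure, we construct a function of the posterior distribution that a probing strategy can nearly attain, and that Gaussian measurements can raise only slowly. It is the value of a discounted probing problem in which the maximum over actions is replaced by a soft maximum, a standard device in entropy-regularized control.

For $\nu\in[0,\infty)^{\C}$ write $|\nu|=\sum_S\nu_S$ and $\nu^i=(\nu_S\mathbf 1\{i\in S\})_{S\in\C}$. All functions of $\nu$ below are positively homogeneous of degree one and vanish at $0$. Let
\[
r(\nu)=\frac{\sum_S\nu_S^2}{|\nu|}\ ,\qquad (\T_iF)(\nu)=F(\nu^i/2)+F(\nu-\nu^i/2)\ .
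\]
For a prior $\nu$, the number $\T_iF(\nu)$ is the expected value of $F$ at the posterior after a probe of depth $\log2$ at $i$. Fix $\rho\in(0,1)$ and put
\[
\lambda=\frac\rho{\log n}\ ,\qquad \phi(z)=\lambda\log\Big(\frac1n\sum_{i=1}^ne^{z_i/\lambda}\Big)\ .
\]
The function $\phi$ is convex and increasing, it lies between $\min_iz_i$ and $\max_iz_i$, and $\phi(z)\ge\max_iz_i-\rho$. Define $U_0(\nu)=|\nu|$ and, for $|\nu|=1$,
\begin{equation}\label{eq:U}
U_{t+1}(\nu)=\rho\,r(\nu)+(1-\rho)\,\phi\big(\T_1U_t(\nu),\ldots,\T_nU_t(\nu)\big)\ .
\end{equation}

By induction each $U_t$ is convex, hence subadditive, so that $\T_iU_t\ge U_t$. A second induction gives $r\le U_{t+1}\le U_t\le|\nu|$. For $|\nu|=1$ we thus have $U_t\ge U_{t+1}\ge(1-\rho)(\T_iU_t-\rho)$, and therefore
\begin{equation}\label{eq:gain}
0\le\T_iU_t-U_t\le2\rho|\nu|\ .
\end{equation}
So no probe gains much. The key fact, proved in the Appendix, is that this also bounds the curvature.

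\begin{lemma}\label{lem:curv}
Let $A=4+24\log n$. For all $t$, $j$ and $\nu$,
\[
\frac{\mathrm d^2}{\mathrm dx^2}\Big|_{x=0}U_t(\nu+x\nu^j)\le4A\rho|\nu|\ .
\]
\end{lemma}

\begin{proposition}\label{prop:sim}
Let $|\C|\ge2$. If a procedure has $b_S([n])\le b$ and $\P_S(\hat S\ne S)\le1/10$ for all $S\in\C$, then $b\ge1$ and $\Pc(\C)\le\lceil640Ab\rceil$.
\end{proposition}
\begin{proof}
By \eqref{eq:kl}, $b\ge d(0.9,0.1)>1$. Set $\rho=1/(160Ab)$ and $t=\lceil4/\rho\rceil$.

Suppose that the current posterior is $\nu$ and that coordinate $j$ is measured at cost $c$. The new posterior is proportional to $\nu_y=\nu+(y-1)\nu^j$, where $y$ is the likelihood ratio of the measurement. Let $f(y)=U_t(\nu_y)$. By homogeneity, the expected value of $U_t$ at the new posterior is $\E f(y_c)$, where $y_u=\exp(\sqrt2\beta_u-u)$ and $\beta$ is a standard Brownian motion.

Lemma~\ref{lem:curv}, applied at $\nu_y$, says that $y^2f''(y)\le4A\rho|\nu_y|$. Since $\E|\nu_{y_u}|=1$, It\^o's formula gives
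\[
\E f(y_c)-f(1)=\int_0^c\E\big[y_u^2f''(y_u)\big]\,\mathrm du\le4A\rho c\ .
\]

Now fix any prior $\nu$, and let $\nu_J$ be the posterior after $J$ measurements. Summing the last bound,
\[
\E\,r(\nu_J)\le\E\,U_t(\nu_J)\le U_t(\nu)+4A\rho b=U_t(\nu)+\tfrac1{40}\ .
\]
The posteriors converge as $J\to\infty$, and the largest atom of the limit has expectation at least $0.9$. Hence $\lim_J\E\,r(\nu_J)\ge0.81$, and $U_t(\nu)\ge0.785$.

Let $\sigma_u(\nu)$ be the best probability of identifying $S$ under the prior $\nu$ with at most $u$ probes of depth $\log2$. Then $\sigma_u\ge r$ and $\sigma_{u+1}\ge\max_i\T_i\sigma_u$. Induction in \eqref{eq:U} gives $U_u\le\sigma_u+(1-\rho)^u|\nu|$. Thus $\sigma_t(\nu)\ge0.785-e^{-4}>3/4$ for every prior. There are finitely many deterministic strategies with $t$ probes, so the minimax theorem gives $\Pc(\C)\le t$.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}.

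\subsection{Unions of patterns}

All the sharp lower bounds come from one lemma, proved in the Appendix. Part (ii) is the two-point argument of \cite{Castro,TC}. So is, in essence, part (i) for large $k$. For bounded $k$ that argument gives only $\log(k+1)$, and a different one is needed.

\begin{lemma}\label{lem:exchange}
Let $S_0,D_1,\ldots,D_N$ be disjoint sets, the $D_j$ non-empty. For $I\subseteq[N]$ put $S_I=S_0\cup\bigcup_{j\in I}D_j$.
\begin{enumerate}
\item[(i)] For every $\theta>0$ there are $N_0$ and $\delta>0$, depending only on $\theta$, with the following property. If $N=k+N_0$ and a procedure errs with probability at most $\delta$ at every $S_I$ with $|I|=k$, then the average of $b_{S_I}(D_j)$ over $|I|=k$ and $j\notin I$ is at least $(1-\theta)H_k$.
\item[(ii)] Let $N=k$ and $|D_j|=s$ for all $j$, and put $S=S_{[k]}$. If the Hamming risk is at most $\eps$ at $S$ and at every $S\setminus D_j$, then the average of $b_{S\setminus D_j}(D_j)$ over $j$ is at least $(1-2\eps)\log\frac{ks}{2\eps}-\log2$.
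\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:spread}
Let $N=k+N_0$ and $\eps\le\delta$. Suppose that $D_1,\ldots,D_N$ are exchangeable random disjoint patterns with $\P(i\in D_N\mid D_1,\ldots,D_{N-1})\le1/\tau'$ for all $i$. Then
\[
B(\D_k,\eps)\ge(1-\theta)\tau'H_k\ ,\qquad B(\D_{\le k},\eps)\ge\tau'\Big((1-2\eps)\log\frac{ks}{2\eps}-\log2\Big)\ .
\]
\end{proposition}
\begin{proof}
Let $S=D_1\cup\cdots\cup D_k$. By Lemma~\ref{lem:exchange}(i) and exchangeability,
\begin{equation}\label{eq:spread}
(1-\theta)H_k\le\E\,b_S(D_N)\le\E\,b_S([n])/\tau'\ .
\end{equation}
For the second bound, use part (ii) and $S=D_1\cup\cdots\cup D_{k-1}$.
\end{proof}

We now fix $\theta$, let $n\to\infty$, and finally let $\theta\to0$.

\subsubsection{Singletons, intervals and connected patterns}

For singletons and intervals, draw the $D_j$ without replacement from $\lfloor n/s\rfloor$ disjoint patterns. Then $\tau'=\lfloor n/s\rfloor-N\sim n/s$.

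For Theorem~\ref{thm:connected}, linear programming duality gives a distribution on $\D$ under which each coordinate is covered with probability at most $1/\tau^*$. Take $N$ independent draws from it, conditioned on being disjoint. A draw avoids any given $Ns$ coordinates with probability at least $1-Ns/\tau^*$. So we may take $\tau'=\tau^*-Ns\sim\tau^*$.

\subsubsection{Unions of $s$-stars}

Take uniformly random vertex-disjoint stars, each with a marked center. Then $\tau'=\binom{p-N(s+1)}2/s\sim n/s$, which settles $\D_{\le k}$.

For $\D_k$, note that $D_N$ shares no vertex with $S$. So \eqref{eq:spread} shows that an expected cost of at least $(1-\theta)\tau'H_k$ is spent on edges that do not touch $S$.

Next fix the center $v$ of one star of $S$, and let $S_0$ be the union of the other stars. Apply Lemma~\ref{lem:exchange}(i) with $s$ in place of $k$, the blocks being $s+N_0$ random single edges from $v$ to vertices outside $S_0$. It shows that the edges from $v$ to the $p-k(s+1)$ vertices outside $S$ receive on average a cost of at least $(1-\theta)H_s$ each.

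The $k+1$ sets of edges just considered are disjoint, so their costs add up. Hence
\[
B(\D_k,\eps)\ge(1-\theta-o(1))\Big(\frac nsH_k+kpH_s\Big)\ ,
\]
and $H_s\ge\log s$.

\subsubsection{$s$-submatrices}

Fix an allowed shape, and take uniformly random submatrices with no common row or column. Then $\tau'=(q-Ns_1)(q-Ns_2)/s\sim n/s$, which settles the class with at most one submatrix.

For exactly one, \eqref{eq:spread} shows that a cost of at least $(1-\theta)\tau'$ is spent outside the rows and columns of $S$. Now fix the columns of $S$, and apply Lemma~\ref{lem:exchange}(i) with $s_1$ in place of $k$, the blocks being random rows restricted to those columns. The $q-s_1$ such blocks outside $S$ receive on average at least $(1-\theta)H_{s_1}$ each. The same holds with rows and columns exchanged.

The three regions are disjoint and $H_{s_1}+H_{s_2}\ge\log s$. So the total cost is at least $(1-\theta-o(1))(n/s+q\log s)$. This completes the proofs of Theorems~\ref{thm:exact} and~\ref{thm:connected}.

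\section{Final Remarks}\label{sec:final}

For every class of supports, Gaussian noise changes the difficulty of adaptive recovery by at most a logarithmic factor. For the structured classes above, the noiseless probing model even predicts the exact constant.

We have not determined the optimal factor in the lower bound of Theorem~\ref{thm:general}. Its proof applies to the estimation of any function of $S$, with $r$ replaced by the collision probability of that function. In that generality the factor cannot be a constant, by the separation in \cite{BB}. We expect that for sufficiently sparse classes of sets of equal size, the least expected probing depth gives $B$ up to a factor $1+o(1)$, but we have proved this only for the classes of Theorems~\ref{thm:exact} and~\ref{thm:connected}. Finally, the strategy of Proposition~\ref{prop:sim} need not be efficiently computable.

\appendix
\section*{Appendix}

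\begin{proof}[Proof of Lemma~\ref{lem:curv}]
Fix $j$. By induction, $x\mapsto U_t(\nu+x\nu^j)$ is smooth on $(-1,\infty)$. Define two linear operators by
\[
\gamma F(\nu)=F(\nu^j)-\frac{\mathrm d}{\mathrm dx}\Big|_{x=0}F(\nu+x\nu^j)\ ,\qquad
\kappa F(\nu)=\frac{\mathrm d^2}{\mathrm dx^2}\Big|_{x=0}F(\nu+x\nu^j)\ .
\]
Both commute with every $\T_i$, because coordinate-wise multiplications of $\nu$ commute with each other. For convex homogeneous $F$ we have $0\le\gamma F\le2(\T_jF-F)$. The first inequality is subadditivity, and the second is the tangent bound for $F(\nu-\nu^j/2)$. So \eqref{eq:gain} gives
\begin{equation}\label{eq:gamma}
0\le\gamma U_t\le4\rho|\nu|\ .
\end{equation}
It therefore suffices to prove, by induction on $t$, that
\begin{equation}\label{eq:ind}
\kappa U_t\le A\,\gamma U_t-\frac2\lambda\,\frac{(\gamma U_t)^2}{|\nu|}\ .
\end{equation}
Both sides vanish when $t=0$, and also when $\nu^j$ is $0$ or $\nu$. So let $|\nu|=1$ and $a=|\nu^j|\in(0,1)$.

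\emph{Derivatives of the recursion.} Consider the segment of probability vectors
\[
\nu(x)=x\,\frac{\nu^j}a+(1-x)\,\frac{\nu-\nu^j}{1-a}\ ,\qquad 0\le x\le1\ .
\]
If $f(x)=F(\nu(x))$, then $F(\nu+x\nu^j)=(1+ax)f\big(\frac{a(1+x)}{1+ax}\big)$. Differentiating,
\begin{equation}\label{eq:line}
\gamma F(\nu)=a\big[f(1)-f(a)-(1-a)f'(a)\big]\ ,\qquad\kappa F(\nu)=a^2(1-a)^2f''(a)\ .
\end{equation}
For $F=r$ the function $f$ is a convex quadratic, so $\kappa r=2a\,\gamma r\le2\gamma r$.

Put $z_i(x)=\T_iU_t(\nu(x))$ and $\pi_i=\partial_i\phi(z(a))$, so that $\pi$ is a probability vector. Let
\[
\Delta_i=z_i(1)-z_i(a)\ ,\quad g_i=\T_i\gamma U_t(\nu)\ ,\quad \bar g=\sum_i\pi_ig_i\ ,
\]
\[
\beta=\phi(z(1))-\phi(z(a))-\sum_i\pi_i\Delta_i\ge0\ .
\]
By \eqref{eq:line} and commutation, $a(1-a)z_i'(a)=a\Delta_i-g_i$. The Hessian of $\phi$ at $z(a)$ is the quadratic form $\lambda^{-1}\Var_\pi$. Applying \eqref{eq:line} to \eqref{eq:U} therefore gives
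\begin{align}
\gamma U_{t+1}&=(1-\rho)\bar g+e\ ,\qquad\text{where } e=\rho\,\gamma r+(1-\rho)a\beta\ge0\ ,\label{eq:g}\\
\kappa U_{t+1}&=\rho\,\kappa r+(1-\rho)\Big[\sum_i\pi_i\T_i\kappa U_t+\frac1\lambda\Var_\pi(a\Delta_i-g_i)\Big]\ .\label{eq:k}
\end{align}
The last variance is at most $2a^2\Var_\pi(\Delta_i)+2\Var_\pi(g_i)$. We bound the two terms in turn.

\emph{The first term.} Let $\ell_i=\big(\Delta_i-\phi(z(1))+\phi(z(a))\big)/\lambda$. Then $\sum_i\pi_ie^{\ell_i}=1$, and so
\[
\beta=-\lambda\sum_i\pi_i\ell_i=\lambda\sum_i\pi_i(e^{\ell_i}-1-\ell_i)\ .
\]
By \eqref{eq:gain} at $\nu(1)$ and at $\nu(a)$, the $\Delta_i$ lie in an interval of length $4\rho$. Hence $\ell_i\ge-4\rho/\lambda=-4\log n$. Since $e^\ell-1-\ell\ge\ell^2/(2+u)$ whenever $u\ge0$ and $\ell\ge-u$, we obtain
\[
\frac1\lambda\Var_\pi(\Delta_i)\le\lambda\sum_i\pi_i\ell_i^2\le(2+4\log n)\,\beta\ .
\]

\emph{The second term.} Apply \eqref{eq:ind} at $\nu^i/2$ and at $\nu-\nu^i/2$, whose masses add up to one. By the Cauchy--Schwarz inequality, $\T_i\kappa U_t\le Ag_i-\frac2\lambda g_i^2$. Therefore
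\[
\sum_i\pi_i\T_i\kappa U_t+\frac2\lambda\Var_\pi(g_i)\le A\bar g-\frac2\lambda\bar g^2\ .
\]

\emph{Conclusion.} Substitute these bounds in \eqref{eq:k} and use \eqref{eq:g}:
\begin{align*}
\kappa U_{t+1}&\le(4+8\log n)e+(1-\rho)\Big(A\bar g-\frac2\lambda\bar g^2\Big)\\
&=A\,\gamma U_{t+1}-\frac2\lambda\big(8\rho e+(1-\rho)\bar g^2\big)\ .
\end{align*}
Finally, \eqref{eq:g} and \eqref{eq:gamma} give
\[
(\gamma U_{t+1})^2\le(1-\rho)^2\bar g^2+2e\,\gamma U_{t+1}\le(1-\rho)\bar g^2+8\rho e\ .
\]
This proves \eqref{eq:ind} for $t+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
We use \eqref{eq:kl}, data processing, and the inequality $d(\alpha,\beta)\ge\alpha\log(1/\beta)-\log2$.

\emph{Part (ii).} Let $G_j=\{|\hat S\cap D_j|<s/2\}$. Then $\P_{S\setminus D_j}(G_j)\ge1-2\eps$ and $\sum_j\P_S(G_j)\le2\eps/s$. Hence
\[
b_{S\setminus D_j}(D_j)\ge(1-2\eps)\log\frac1{\P_S(G_j)}-\log2\ .
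\]
Average over $j$ and apply Jensen's inequality.

\emph{Part (i) for large $k$.} Fix $I'$ with $|I'|=k+1$. The events $\{\hat S=S_{I'\setminus\{j\}}\}$, $j\in I'$, are disjoint, so their probabilities under $S_{I'}$ add up to at most one. As above, the average of $b_{S_{I'\setminus\{j\}}}(D_j)$ over $j\in I'$ is at least $(1-\delta)\log(k+1)-\log2$. Averaging over $I'$ proves the claim for $\delta\le\theta/2$ and all $k\ge k_0(\theta)$.

\emph{Part (i) for fixed $k$.} Finitely many values of $k$ remain, so we may fix $k$ and let $N\to\infty$. We may assume that there are $J<\infty$ measurements, some possibly void. Indeed, by martingale convergence, truncating at a large $J$ raises the error probabilities arbitrarily little, and it lowers the costs.

Let $I$ be a uniform $k$-subset of $[N]$, and let $\P$ be the joint law of $I$ and the data. Let $T$ be the total cost spent on the blocks $D_j$ with $j\notin I$. We show that for each $x>0$, uniformly over procedures,
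\begin{equation}\label{eq:tail}
\P(T\le xN)\le(1-e^{-x})^k+\delta+o(1)\ .
\end{equation}
Since $\int_0^\infty\big(1-(1-e^{-x})^k\big)\mathrm dx=H_k$, Fatou's lemma then gives $\E T\ge(1-\theta)NH_k$ for small $\delta$ and large $N$, as required.

Let $y_j(t)$ be the likelihood ratio, mean $\mu$ against mean $0$, of the measurements made in $D_j$ up to step $t$. Write $\E_0$ for expectation under the support $S_0$. For any $V\subseteq[N]$ and any stopping time $\sigma\le J$, the product $\prod_{j\in V}y_j(\sigma)$ is the density of $\P_{S_V}$ with respect to $\P_{S_0}$ at time $\sigma$. In particular it has $\E_0$-mean one.

Fix $c\in(0,1)$ and $M\ge1$, and put
\[
u_j=\min(y_j,M)-c\ ,\qquad v_j=(y_j-M)_+\ ,\qquad G=\Big\{\sum_ju_j(t)\ge0\text{ for all }t\le J\Big\}\ .
\]

\emph{Step 1: $\P(G)\le(1-c)^k+\delta+O(1/N)$.} Constants here depend on $k$ and $M$. Let $\sigma$ be the first time at which $\sum_ju_j<0$, or $J$ if there is none, and evaluate all variables at $\sigma$. We have $|u_j|\le M$. One measurement changes a single $u_j$, by at most $M$, so $\sum_ju_j\ge-M$.

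Let $e_m$ denote the $m$th elementary symmetric polynomial. For $|V|\le k$ and $1\le m\le k$,
\[
m!\,e_m\big((u_j)_{j\notin V}\big)=\Big(\sum_{j\notin V}u_j\Big)^m+O(N^{m-1})\ge-O(N^{m-1})\ .
\]
Since $y_j-c=u_j+v_j$ and $v_j\ge0$,
\[
e_k(y-c)=\sum_{|V|\le k}\Big(\prod_{j\in V}v_j\Big)e_{k-|V|}\big((u_j)_{j\notin V}\big)\ge e_k(v)-\sum_{m=1}^kO(N^{m-1})\,e_{k-m}(v)\ .
\]
Now $\E_0e_k(y-c)=\binom Nk(1-c)^k$, and $\E_0e_m(v)\le\E_0e_m(y)=\binom Nm$. Hence
\[
\E_0e_k(v)\le\binom Nk(1-c)^k+O(N^{k-1})\ .
\]

On $G$ we have $\sigma=J$, and the events $\{\hat S=S_V\}$ are disjoint. Using $y_j\le v_j+M$, we get
\begin{align*}
\binom Nk\P(G,\hat S=S_I)&\le\E_0\max_{|V|=k}\prod_{j\in V}y_j\le\E_0e_k(v)+O(1)\sum_{m<k}\E_0e_m(v)\\
&\le\binom Nk(1-c)^k+O(N^{k-1})\ .
\end{align*}
Adding the error probability $\delta$ completes Step 1.

\emph{Step 2: a small cost makes $G$ likely.} Condition on $I$ and fix $\xi>0$. Let $T(t)$ be the part of $T$ spent up to step $t$, and let $\Lambda(t)=\sum_{j\notin I}\log y_j(t)$. For $\alpha=\xi/x$, the process $\exp\big(-\alpha\Lambda(t)-(\alpha+\alpha^2)T(t)\big)$ is a martingale with mean one. The process $\sum_{j\notin I}y_j(t)$ is a non-negative martingale with mean $N-k$.

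Apply the maximal inequality to both. Outside an event of probability at most $e^{-\xi^2N/x}+1/(\xi M)$, the inequality $T\le xN$ implies that, for all $t$,
\[
\Lambda(t)\ge-(x+2\xi)N\qquad\text{and}\qquad\sum_{j\notin I}y_j(t)\le\xi MN\ .
\]
Since $\log\min(y,M)\ge\log y-y/M$, the inequality of arithmetic and geometric means then gives
\[
\sum_j\min(y_j(t),M)\ge(N-k)\exp\Big(-\frac{(x+3\xi)N}{N-k}\Big)\ge Ne^{-x-4\xi}
\]
for large $N$. That is, $G$ holds with $c=e^{-x-4\xi}$. By Step 1,
\[
\P(T\le xN)\le(1-e^{-x-4\xi})^k+\delta+\frac1{\xi M}+o(1)\ .
\]
Letting $N\to\infty$, then $M\to\infty$, and then $\xi\to0$ proves \eqref{eq:tail}.
\end{proof}

\end{document}
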